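\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\lc}[1]{\overset{\circ}{#1}\vphantom{#1}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Degrees of freedom, characteristics and initial value problem\\ of $L(T,X,Y,\phi)$ scalar-torsion gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear dynamics of scalar-torsion gravity with a generic Lagrangian $L(T,X,Y,\phi)$, without any symmetry assumption. The characteristic determinant is computed on an arbitrary background and factorizes into quadratic forms. These define the light cone, on which the two tensor modes propagate, a scalar cone and two double cones. We solve the analytic initial value problem and find seven degrees of freedom, in agreement with a Hamiltonian count. We then prove that no slicing is strongly hyperbolic at any point where the three-form $\dd L_T\wedge\dd L_Y\wedge\dd\phi$ is non-null. At such points the local energy estimate fails, even modulo gauge and for perturbations which satisfy all constraints. Each of these theories also has an open set of backgrounds on which perturbations grow exponentially with their frequency.
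\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Attempts to explain cosmic acceleration have produced many extensions of general relativity (GR). Among them are teleparallel theories, which describe gravity by the torsion of a flat connection~\cite{Review}, and in particular models which couple a scalar field to torsion~\cite{Geng}.

Hohmann and Pfeifer~\cite{HP} collected many such models in one class. Its Lagrangian $L(T,X,Y,\phi)$ depends freely on the torsion scalar $T$, a scalar field $\phi$, the kinetic term $X$ and a derivative coupling $Y$. They derived the field equations and proved that the class is closed under conformal transformations. They left open the number of degrees of freedom, the initial value formulation and the propagation of gravitational waves.

Later work on the general class has been perturbative. The post-Newtonian limit was derived in~\cite{PPN}. Waves on Minkowski and cosmological backgrounds were studied within the larger teleparallel Horndeski class~\cite{GW1,GW2}. Nonlinear results are available for special Lagrangians. For $f(T)$ gravity, five degrees of freedom were found in~\cite{LMM}; after a different count in~\cite{FG}, this was confirmed in~\cite{BN,HLQH}. The characteristic equation of $f(T)$ gravity was discussed in~\cite{OINC}. Closest to our work is that of Izumi, Gu and Ong~\cite{IGO} on Brans-Dicke type couplings. They showed that the level sets of $\phi$ are characteristic, and found Bianchi~I solutions with a free function of time, which boundary conditions can fix. In these nonlinear studies the Hessian of $L$ with respect to $(T,Y)$ is degenerate.

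Here we answer the three questions of~\cite{HP} for generic $L$, where this Hessian is invertible. We obtain all characteristic cones in closed form and find seven degrees of freedom, one more than the five of $f(T)$ gravity and the scalar field would suggest. We also show that the initial value problem, though solvable for analytic data, is unstable on generic backgrounds.

Several methods are borrowed. Our variables extend the auxiliary scalar and the split of the tetrad into a metric and a Lorentz matrix, used for example in~\cite{IGO,HLQH}. Characteristic polynomials and Jordan blocks were used to study Horndeski and Lovelock gravity in~\cite{PR,Reall}. The link between the symbol and the failure of estimates goes back to Lax, Mizohata and Strang~\cite{Lax,Mizohata,Strang}. We give a separate proof of it, because constraints and gauge freedom must be taken into account.

Section~\ref{sec:action} introduces the action and section~\ref{sec:feqs} the field equations. We compute the characteristics in section~\ref{sec:char}, count the degrees of freedom in section~\ref{sec:dof} and study hyperbolicity in section~\ref{sec:hyp}. Conformal transformations are treated in section~\ref{sec:conf} and examples in section~\ref{sec:ex}. Section~\ref{sec:concl} concludes. The longer derivations are given in four appendices.

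\section{Dynamical fields and action}\label{sec:action}
We follow the conventions of~\cite{HP}. The coframe is $\theta^a$, its dual is $e_a$, the signature is $(-,+,+,+)$, and a circle marks Levi-Civita quantities. Our considerations are local, so we set the flat spin connection to zero and have $T^a=\dd\theta^a$. With $v_\mu=T^\rho{}_{\rho\mu}$ and
\begin{equation}
S_{\rho\mu\nu}=\tfrac12\left(T_{\nu\mu\rho}+T_{\rho\mu\nu}-T_{\mu\nu\rho}\right)-g_{\rho\mu}v_\nu+g_{\rho\nu}v_\mu\,,
\end{equation}
the arguments of the Lagrangian are $\phi$ and
\begin{equation}\label{eqn:scalars}
T=\tfrac12T^\rho{}_{\mu\nu}S_\rho{}^{\mu\nu}=-\lc{R}+2\lc{\nabla}_\mu v^\mu\,,\qquad X=-\tfrac12\,\dd\phi\cdot\dd\phi\,,\qquad Y=v\cdot\dd\phi\,.
\end{equation}
We consider the vacuum action $\int L\,\theta\,\dd^4x$ with real analytic $L$. We call $L$ \emph{regular} where
\begin{equation}\label{eqn:regular}
L_T\neq0\,,\qquad \Delta=L_{TT}L_{YY}-L_{TY}^2\neq0\,,\qquad \varkappa=L_X-\frac{3L_Y^2}{4L_T}\neq0\,.
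\end{equation}
These are open and dense conditions on the derivatives of $L$, and we assume them throughout.

Since $\Delta\neq0$, there is a local Legendre transformation
\begin{equation}\label{eqn:legendre}
A=-L_T\,,\qquad B=\tfrac12L_Y\,,\qquad P(A,B,X,\phi)=L+AT-2BY\,.
\end{equation}
It satisfies $P_A=T$, $P_B=-2Y$, $P_X=L_X$ and $P_\phi=L_\phi$, so that $\varkappa=P_X+3B^2/A$. Treating $A$ and $B$ as independent fields gives the equivalent action
\begin{equation}\label{eqn:action}
S_g=\int\left(-AT+2BY+P\right)\theta\,\dd^4x\simeq\int\left(A\lc{R}+2W\cdot v+P\right)\theta\,\dd^4x\,,\qquad W=\dd A+B\,\dd\phi\,,
\end{equation}
where a boundary term was dropped. We call a spacetime point \emph{generic} if
\begin{equation}\label{eqn:generic}
W\wedge\dd W=W\wedge\dd B\wedge\dd\phi=-\tfrac12\,\dd L_T\wedge\dd L_Y\wedge\dd\phi
\end{equation}
has nonzero Lorentzian norm there. Equivalently, $V=\mathrm{span}(W,\dd B,\dd\phi)$ is three-dimensional and the metric on $V$ is nondegenerate.

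Finally, we write $\theta^a=\Lambda^a{}_b\hat\theta^b$, with a Lorentz matrix $\Lambda$ and the ADM coframe $\hat\theta^0=N\dd t$, $\hat\theta^i=(h^{1/2})^i{}_j(\dd x^j+N^j\dd t)$. The unknowns are then $g_{\mu\nu}$, $\phi$ and the eight fields $u=(A,B,\Lambda)$.

\section{Field equations}\label{sec:feqs}
We identify two-forms with elements of the Lorentz algebra. They carry the invariant product $\langle F,F'\rangle=\frac12F_{\mu\nu}F'^{\mu\nu}$. For a covector $\xi$ we define the two-form
\begin{equation}\label{eqn:Z}
Z(\xi)=\xi_aT^a+v\wedge\xi\,.
\end{equation}
Its trace is $Z^\rho{}_{\rho\nu}=-2v_\nu$. Hence torsion tensors at a point correspond one-to-one to linear maps $Z$ from covectors to two-forms.

Let $\delta\theta^a=\varepsilon^a{}_b\theta^b$ and $\lambda_{ab}=\varepsilon_{[ab]}$. In appendix~\ref{app:feqs} we show that
\begin{equation}\label{eqn:variation}
\delta S_g=\int\left[-E^{\mu\nu}\delta g_{\mu\nu}+E_\phi\delta\phi-2\left(\mathcal{E}_A\delta A+\mathcal{E}_B\delta B+\langle\mathcal{C},\lambda\rangle\right)\right]\theta\,\dd^4x\,,
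\end{equation}
where
\begin{align}
E_{\mu\nu}&=A\lc{G}_{\mu\nu}+\lc{\nabla}_{(\mu}\left(B\phi_{,\nu)}\right)-g_{\mu\nu}\lc{\nabla}_\rho\left(B\phi^{,\rho}\right)+S_{(\mu\nu)}{}^\rho W_\rho-\tfrac12P_X\phi_{,\mu}\phi_{,\nu}-\tfrac12Pg_{\mu\nu}\,,\label{eqn:metric}\\
E_\phi&=\lc{\nabla}_\mu\left(P_X\phi^{,\mu}\right)-B\left(\lc{R}+T\right)-2v\cdot\dd B+P_\phi\,,\label{eqn:scalar}
\end{align}
and
\begin{equation}\label{eqn:eight}
\mathcal{E}_A=\tfrac12(T-P_A)\,,\qquad\mathcal{E}_B=-Y-\tfrac12P_B\,,\qquad\mathcal{C}=\dd B\wedge\dd\phi-Z(W)\,.
\end{equation}
The field equations state that these expressions vanish, and $\mathcal{C}=0$ is the connection equation of~\cite{HP}. The advantage of this form is that the eight equations~\eqref{eqn:eight} contain only first derivatives.

It is convenient to replace \eqref{eqn:metric} and~\eqref{eqn:scalar} by
\begin{align}
\tilde E_{\mu\nu}&=E_{\mu\nu}-\tfrac12g_{\mu\nu}E^\rho{}_\rho=A\lc{R}_{\mu\nu}+B\left(\lc{\nabla}_\mu\phi_{,\nu}+\tfrac12g_{\mu\nu}\lc{\nabla}_\rho\phi^{,\rho}\right)+\ldots\,,\label{eqn:ricci}\\
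\tilde E_\phi&=E_\phi-\frac{B}{A}E^\rho{}_\rho=\left(\varkappa g^{\mu\nu}-P_{XX}\phi^{,\mu}\phi^{,\nu}\right)\lc{\nabla}_\mu\phi_{,\nu}+\ldots\,.\label{eqn:wave}
\end{align}
The omitted terms contain at most first derivatives of $g$, $\phi$ and $u$.

\section{Characteristics}\label{sec:char}
The highest derivatives in the field equations are $\partial^2g$, $\partial^2\phi$ and $\partial u$. By \eqref{eqn:eight}--\eqref{eqn:wave} the principal symbol is block triangular. To find the block belonging to $u$, shift $\partial_\mu A$, $\partial_\mu B$ and $(\partial_\mu\Lambda)\Lambda^{-1}$ at a point by $\xi_\mu a$, $\xi_\mu b$ and $\xi_\mu\lambda$. Then $\delta W=a\xi$ and $\delta T^a=\xi\wedge\lambda^a{}_b\theta^b$. Writing $(\iota_\xi\lambda)_\nu=\xi^\rho\lambda_{\rho\nu}$, we find
\begin{equation}
\delta v=\iota_\xi\lambda\,,\qquad\delta Y=\langle\xi\wedge\dd\phi,\lambda\rangle\,,\qquad\delta T=2S^{\rho\mu\nu}\xi_\mu\lambda_{\rho\nu}=2\langle Z(\xi),\lambda\rangle\,,
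\end{equation}
and, for any fixed covector $\eta$,
\begin{equation}\label{eqn:comm}
\delta Z(\eta)=\xi\wedge\iota_\eta\lambda-\eta\wedge\iota_\xi\lambda=[\xi\wedge\eta,\lambda]\,.
\end{equation}
With $F=\xi\wedge W$ and $J=\xi\wedge\dd\phi$, the symbol of $(\mathcal{E}_A,\mathcal{E}_B,\mathcal{C})$ is therefore
\begin{equation}\label{eqn:symbol}
\Omega(\xi)\begin{pmatrix}a\\b\\\lambda\end{pmatrix}=\begin{pmatrix}\langle Z(\xi),\lambda\rangle\\-\langle J,\lambda\rangle\\-aZ(\xi)+bJ-[F,\lambda]\end{pmatrix}.
\end{equation}
The shift leaves $F$, $J$ and $Z(\xi)$ unchanged. Thus \eqref{eqn:symbol} is also the \emph{exact} change of the eight equations under a finite shift.

The determinant is expressed through the quadratic forms
\begin{subequations}\label{eqn:Q}
\begin{align}
Q_0(\xi)&=\varkappa\,\xi^2-P_{XX}(\xi\cdot\dd\phi)^2\,,\\
Q_1(\xi)&=\langle F,J\rangle=(W\cdot\dd\phi)\,\xi^2-(\xi\cdot W)(\xi\cdot\dd\phi)\,,\\
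Q_2(\xi)&=\langle\star F,Z(\xi)\rangle=\tfrac12\epsilon^{\mu\nu\rho\sigma}\xi_\mu W_\nu\,\xi_\tau T^\tau{}_{\rho\sigma}\,.
\end{align}
\end{subequations}

\begin{theorem}\label{thm:det}
On every background, $\det\Omega=-Q_1^2Q_2^2$. In harmonic gauge the determinant of the full principal symbol is a nonzero constant times
\begin{equation}\label{eqn:det}
A^{10}\,(\xi^2)^{10}\,Q_0\,Q_1^2\,Q_2^2\,.
\end{equation}
If $(Q_0Q_1Q_2)(\xi)\neq0$, the symbol without gauge fixing has the same kernel as in vacuum GR. Modulo gauge, this kernel is trivial for $\xi^2\neq0$ and consists of the two tensor polarizations for $\xi^2=0$.
\end{theorem}

The formula for $\det\Omega$ is derived in appendix~\ref{sapp:det}. The other diagonal blocks are $Q_0$, from~\eqref{eqn:wave}, and $A$ times the symbol of the Ricci tensor, which is $-\frac12\xi^2$ in harmonic gauge. This gives~\eqref{eqn:det}. If $Q_0Q_1Q_2\neq0$, a kernel element has $\delta u=0$, then $\delta\phi=0$, and only the Ricci symbol remains. This proves the last claim.

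High-frequency tensor waves therefore travel at the speed of light on any background with $Q_0Q_1Q_2\not\equiv0$. Note also that $Q_1(\dd\phi)=0$. The level sets of $\phi$ are thus characteristic, as in the special case of~\cite{IGO}, and for $X>0$ they are spacelike.

\section{Initial value problem and degrees of freedom}\label{sec:dof}
We count the degrees of freedom in two ways: from the initial data in section~\ref{ssec:cauchy}, and from the canonical constraints in section~\ref{ssec:ham}. We call a spacelike hypersurface $\Sigma$ with unit conormal $n$ \emph{noncharacteristic} if $(Q_0Q_1Q_2)(n)\neq0$. At a generic point none of the three forms vanishes identically (appendix~\ref{sapp:kernel}), so this holds for almost every $n$.

\subsection{Analytic initial data}\label{ssec:cauchy}
The initial data are $(h_{ij},K_{ij},\phi,n(\phi),u)$, where $K_{ij}$ is the extrinsic curvature and $n(\phi)=n^\mu\phi_{,\mu}$. By the remark after~\eqref{eqn:symbol}, $\Omega(n)$ depends only on these data, and the equations~\eqref{eqn:eight} are affine in the normal derivative of $u$. If $\Sigma$ is noncharacteristic, they determine this derivative uniquely. After it is eliminated, $n^\mu E_{\mu\nu}=0$ are four constraints on the data.

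\begin{theorem}\label{thm:ck}
(a) Analytic noncharacteristic data which satisfy the four constraints determine a local analytic solution, uniquely up to diffeomorphisms.

(b) Prescribe $\phi,A,B$, their gradients and the torsion at a point, such that the eight expressions~\eqref{eqn:eight} vanish and $Q_1Q_2\not\equiv0$. Then these values are attained by a local analytic solution.

(c) Modulo diffeomorphisms, the general noncharacteristic analytic solution depends on fourteen free functions of three variables. The theory has seven degrees of freedom.
\end{theorem}

The proof is given in appendix~\ref{app:ck}. Fourteen is also the degree of~\eqref{eqn:det} after one removes the eight factors of $\xi^2$ which, as in GR, belong to gauge and constraint violating modes.

\subsection{Hamiltonian count}\label{ssec:ham}
We have $\hat v_0=-K$ for the ADM coframe. Hence the term $-2K\,n(A)$, which arises from $A\lc{R}$ on integrating by parts, cancels against $2W\cdot\hat v$. The Lagrangian density of~\eqref{eqn:action} becomes
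\begin{equation}
N\sqrt{h}\left[A\left(K_{ij}K^{ij}-K^2\right)+2BK\,n(\phi)+P+2W(\hat e_b)\,\hat e_a{}^\mu(\Lambda^{-1}\partial_\mu\Lambda)^{ab}\right]+\ldots\,,
\end{equation}
where the omitted terms have no time derivatives. The Hessian of the bracket with respect to $(K,n(\phi))$ has determinant $\frac43AQ_0(n)$, and the trace-free part of $K_{ij}$ enters with the coefficient $A$. The velocities of $h_{ij}$ and $\phi$ can thus be expressed through their momenta.

By antisymmetry in $ab$, the last term contains no product of two velocities. The velocities of $u$ therefore enter as $\Theta_\alpha\dot u^\alpha$, with $\Theta_\alpha$ independent of velocities, lapse and shift. This gives eight primary constraints $\pi_\alpha-\Theta_\alpha\approx0$. As for any such Lagrangian~\cite{FJ}, their Poisson bracket is the antisymmetrized functional derivative of $\Theta$, which is the operator acting on $\dot u$ in the field equations for $u$. By~\eqref{eqn:variation} it equals $\pm2\sqrt{h}\,\Omega(n)$, with the algebra index lowered. It is algebraic and invertible, so these constraints are second class and generate no secondary ones. There are nineteen canonical pairs and the eight first class constraints of diffeomorphism invariance. The number of degrees of freedom is again
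\begin{equation}
\tfrac12\left(2\cdot19-2\cdot8-8\right)=7\,.
\end{equation}

\section{Hyperbolicity}\label{sec:hyp}
We now ask whether solutions depend stably on their data. In a first order reduction, the evolution symbol in the direction $n$ has $\Omega(n)^{-1}\Omega(\xi)$ as a diagonal block. Gauge fixing terms in the metric equations do not alter this block. Strong hyperbolicity requires that it be diagonalizable, with real eigenvalues, for all real $\xi$.

\begin{theorem}\label{thm:jordan}
At every generic point there is a real covector $\xi$ such that $\Omega(n)^{-1}\Omega(\xi)$ has a nontrivial Jordan block with eigenvalue zero for every $n$ with $\det\Omega(n)\neq0$. Hence the equations are not strongly hyperbolic in any direction.
\end{theorem}

The obstruction lies on the intersection of the cones $Q_1=0$ and $Q_2=0$, which both contain $W$. The proof is given in appendix~\ref{sapp:kernel}.

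A defect of the symbol might affect only gauge modes or modes which violate the constraints. The next result excludes this. Let $\Psi=(\delta\theta,\delta\phi,\delta A,\delta B)$ solve all linearized field equations, and let $\Psi_\zeta$ denote the Lie derivative of the background along a vector field $\zeta$. In Gaussian normal coordinates of $\Sigma$, centred at a point $x_0$, put
\begin{equation}
|\Psi|^2=|\delta\theta|^2+|\partial\delta g|^2+|\delta\phi|^2+|\partial\delta\phi|^2+|\delta A|^2+|\delta B|^2\,.
\end{equation}
Let $D_r=\{t\geq0,\ |\mathbf{x}|+ct\leq r\}$, with base $\Sigma_r$, and let $\|\cdot\|_D$ be the root mean square over $D$. The local energy estimate modulo gauge reads
\begin{equation}\label{eqn:estimate}
\inf_{\zeta|_\Sigma=0}\|\Psi+\Psi_\zeta\|_{D_r}\leq C\,\|\Psi\|_{\Sigma_r}\qquad\text{for all $\Psi$ and all small $r$.}
\end{equation}
Its analogue for the metric and scalar field holds in GR with a canonical scalar, as one sees in harmonic gauge.

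\begin{theorem}\label{thm:ill}
Consider an analytic solution, a generic point $x_0$, and any analytic, spacelike, noncharacteristic hypersurface $\Sigma$ through $x_0$.

(a) The estimate~\eqref{eqn:estimate} is false for all constants $c,C>0$.

(b) Suppose that $Q_1$ or $Q_2$ has signature $(2,2)$ at $x_0$. Then there are linearized solutions $\Psi_k$ in Gaussian gauge, defined on a fixed neighbourhood of $x_0$, whose initial data have $C^m$ norms $O(k^{m+1})$ for every $m$, while
\begin{equation}\label{eqn:growth}
\limsup_{k\to\infty}\frac1k\log\max_{0\leq t\leq t_1}|\delta u_k(t,\mathbf{0})|>0
\end{equation}
for every small $t_1>0$. No estimate with a finite loss of derivatives holds, even modulo gauge transformations with $\zeta|_\Sigma=0$.

In both cases the offending perturbations are tangent to families of exact solutions.
\end{theorem}

The proof is given in appendix~\ref{app:ill}. Part (b) is ill-posedness in the sense of Hadamard. In section~\ref{ssec:ultra} we show that it occurs in every regular theory.

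\section{Conformal transformations}\label{sec:conf}
The results above do not depend on the conformal frame. Under $\bar\theta^a=e^{\gamma(\phi)}\theta^a$ and $\bar\phi=f(\phi)$, with $f'\neq0$, one has~\cite{HP}
\begin{equation}
\bar T=e^{-2\gamma}\left(T+4\gamma'Y+12\gamma'^2X\right)\,,\qquad\bar Y=e^{-2\gamma}f'\left(Y+6\gamma'X\right)\,,\qquad\bar X=e^{-2\gamma}f'^2X\,.
\end{equation}
Including the volume element, the Lagrangians are related by $L=e^{4\gamma}\bar L$. Differentiation gives $A=e^{2\gamma}\bar A$ and $B=e^{2\gamma}(f'\bar B-2\gamma'\bar A)$, and then
\begin{equation}
W=e^{2\gamma}\bar W\,,\qquad\Delta=f'^2\bar\Delta\,,\qquad\varkappa=e^{2\gamma}f'^2\bar\varkappa\,,\qquad P_{XX}=f'^4\bar P_{\bar X\bar X}\,.
\end{equation}
The two-form $\xi_aT^a$ changes by $\dd\gamma\wedge\xi$, which drops out of $Q_2$. Each of the forms~\eqref{eqn:Q} is thus only rescaled. Regularity, genericity and all characteristic cones are conformal invariants.

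\section{Examples}\label{sec:ex}
By theorem~\ref{thm:ck}(b), solutions with given characteristics can be constructed by algebra at one point. We do so for an arbitrary regular theory in section~\ref{ssec:ultra}, near cosmological solutions in section~\ref{ssec:cosmo}, and for a polynomial model in section~\ref{ssec:poly}.

\subsection{Ultrahyperbolic backgrounds}\label{ssec:ultra}
Fix any regular value of $(T,X,Y,\phi)$, and hence $A$ and $B$. Choose $\dd\phi$ with the given $X$, and choose $W$ and $\dd B$ so that the point is generic. Choose any $Z$ with $Z(W)=\dd B\wedge\dd\phi$.

The covector $W$ is null for $Q_2$, and its $Q_2$-orthogonal space is $V$; see~\eqref{eqn:diffs}. The signature of $Q_2$ is therefore $(1,1)$ plus the signature of the form induced on the plane $V/\mathbb{R}W$. This induced form is at our disposal. Indeed, $\xi\mapsto\star(\xi\wedge W)$ is injective modulo $W$. Adding a map $Z'$ with $Z'(W)=0$ to $Z$ can thus add to $Q_2$ any quadratic form on the covectors modulo $W$.

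It remains to match $T$ and $Y$. We apply the finite shift~\eqref{eqn:symbol} with $\xi=W$ and $a=b=0$. It preserves $\mathcal{C}$ and $Q_2$. It changes $T$ by $2\langle\dd B\wedge\dd\phi,\lambda\rangle$ and $Y$ by $\langle W\wedge\dd\phi,\lambda\rangle$, and these two functionals of $\lambda$ are independent.

Hence \emph{every regular value of $(T,X,Y,\phi)$ is attained at a generic point of a solution where $Q_2$ has signature $(2,2)$}. This signature is an open condition. A Lorentzian $Q_2$ can be arranged in the same way.

For $Q_1$, suppose that the plane spanned by $W$ and $\dd\phi$ is nondegenerate. Writing $\xi=\alpha W+\beta\,\dd\phi+\xi_\perp$, with $\xi_\perp$ orthogonal to it, gives
\begin{equation}\label{eqn:sigQ1}
Q_1=-\alpha\beta\,\langle W\wedge\dd\phi,W\wedge\dd\phi\rangle+(W\cdot\dd\phi)\,\xi_\perp^2\,.
\end{equation}
For $W\cdot\dd\phi\neq0$, this is Lorentzian if the plane is timelike, and has signature $(2,2)$ if it is spacelike.

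\subsection{Neighbourhood of cosmological solutions}\label{ssec:cosmo}
Generic points are dense among the pointwise solutions of~\eqref{eqn:eight} with $W\neq0$. To see this, perturb $W$, $\dd B$ and $\dd\phi$ into generic position, and change $Z$ slightly to restore $Z(W)=\dd B\wedge\dd\phi$. Then define $A$ and $B$ by~\eqref{eqn:legendre} from the new values of $T,X,Y$, and put $\dd A=W-B\,\dd\phi$.

For the flat Friedmann coframe $(\dd t,a(t)\dd x^i)$ one has $\xi_aT^a=(\dot a/a)\,\dd t\wedge\xi$. Hence $Q_2\equiv0$, and the symbol is degenerate. After the perturbation just described $Q_2$ is small, so a small $Z'$ suffices to give it signature $(2,2)$. At any point with $W\neq0$, the fields and first derivatives of a flat Friedmann solution are therefore limits of those of solutions to which theorem~\ref{thm:ill}(b) applies.

\subsection{A polynomial model}\label{ssec:poly}
Consider
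\begin{equation}
L=-T+c_1T^2+c_2Y^2+X-\mathcal{V}(\phi)\,,\qquad c_1c_2\neq0\,.
\end{equation}
Here $A=1-2c_1T$, $B=c_2Y$ and $\Delta=4c_1c_2$. The model is regular for $A>0$, however small the couplings are, and $Q_0=\varkappa\xi^2$.

Choose $W$ and $\dd\phi$ timelike and $Q_2$ Lorentzian. By~\eqref{eqn:sigQ1}, $Q_1$ is Lorentzian as well. The two cones cross transversally at $W$ (appendix~\ref{sapp:kernel}), so some timelike covectors near $W$ lie inside both. For these directions all characteristic speeds are real. Theorems~\ref{thm:jordan} and~\ref{thm:ill}(a) nevertheless apply.

\section{Conclusion}\label{sec:concl}
We have determined the characteristic cones and the analytic initial value formulation of all regular $L(T,X,Y,\phi)$ theories. They have seven degrees of freedom, and their tensor modes are luminal. At generic points they are never strongly hyperbolic and admit no local energy estimate. Each of them is Hadamard ill-posed on an open set of backgrounds. Violating one of the conditions~\eqref{eqn:regular} is thus necessary for a theory in this class to be well-posed on all of its noncharacteristic backgrounds.

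Two questions remain open. Our theorems do not cover Lagrangians which violate~\eqref{eqn:regular} identically. These include $f(T)$ gravity, teleparallel dark energy and the scalar-curvature theories with $W\equiv0$. We have also not decided whether estimates with a loss of derivatives hold where all characteristic speeds are real, as in section~\ref{ssec:poly}. This requires an analysis of the lower order terms.

\appendix

\section{Derivation of the field equations}\label{app:feqs}
The variations of~\eqref{eqn:action} with respect to $A$ and $B$ are immediate. The variation with respect to $\phi$ gives $\lc{\nabla}_\mu(P_X\phi^{,\mu}-2Bv^\mu)+P_\phi$, which equals~\eqref{eqn:scalar} by~\eqref{eqn:scalars}.

For the coframe we use $\theta v_a=-\partial_\mu(\theta e_a{}^\mu)$ and $\delta e_a=-\varepsilon^b{}_ae_b$. At fixed $W_\mu$, one integration by parts gives
\begin{equation}
\delta\int W\cdot v\;\theta\,\dd^4x=-\int\varepsilon^{ab}\left[e_a(W_b)+W_av_b-\eta_{ab}\,e_c(W^c)\right]\theta\,\dd^4x\,.
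\end{equation}
Since $e_a(W_b)-e_b(W_a)=(\dd W)_{ab}-W_cT^c{}_{ab}$, the antisymmetric part of the bracket is $\frac12\mathcal{C}_{ab}$. The Koszul formula gives $e_{(a}(W_{b)})=\lc{\nabla}_{(a}W_{b)}+T_{(ab)c}W^c$. Together with $S_{(ab)c}=T_{(ab)c}-\eta_{ab}v_c+\eta_{c(a}v_{b)}$, this shows that the symmetric part is
\begin{equation}
\lc{\nabla}_{(a}W_{b)}-\eta_{ab}\lc{\nabla}_cW^c+S_{(ab)c}W^c\,.
\end{equation}
The terms $A\lc{R}+P$ contribute
\begin{equation}
A\lc{G}_{\mu\nu}-\lc{\nabla}_\mu A_{,\nu}+g_{\mu\nu}\lc{\nabla}_\rho A^{,\rho}-\tfrac12P_X\phi_{,\mu}\phi_{,\nu}-\tfrac12Pg_{\mu\nu}
\end{equation}
to $E_{\mu\nu}$. In the sum the second derivatives of $A$ cancel, which yields~\eqref{eqn:metric}.

\section{Algebra of the principal symbol}\label{app:symbol}

\subsection{Determinant}\label{sapp:det}
Both sides of $\det\Omega=-Q_1^2Q_2^2$ are polynomials in $\xi$ and $W$, so we may assume $\nu=\langle F,F\rangle\neq0$. The plane $\Pi=\mathrm{span}(\xi,W)$ is then nondegenerate. The two-forms split orthogonally into $\mathbb{R}F$, $\mathbb{R}{\star F}$ and $\Pi\wedge\Pi^\perp$, with $\langle\star F,\star F\rangle=-\nu$.

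By~\eqref{eqn:comm}, $F$ commutes with $F$ and $\star F$, while
\begin{equation}
[F,x\wedge y]=\left((W\cdot x)\xi-(\xi\cdot x)W\right)\wedge y\,,\qquad x\in\Pi\,,\quad y\in\Pi^\perp\,.
\end{equation}
The map of $x$ on the right has determinant $\nu$ on $\Pi$. Hence the restriction $\mathcal{R}$ of $-[F,\cdot\,]$ to $\Pi\wedge\Pi^\perp$ has determinant $\nu^2$.

We have $\langle J,\star F\rangle=0$, because $J\wedge F=0$. Put $Q_3=\langle F,Z(\xi)\rangle$. In the order $a,b,F,\star F,\Pi\wedge\Pi^\perp$ the symbol is
\begin{equation}
\Omega=\begin{pmatrix}0&0&Q_3&Q_2&*\\0&0&-Q_1&0&*\\-Q_3/\nu&Q_1/\nu&0&0&0\\Q_2/\nu&0&0&0&0\\ {*}&*&0&0&\mathcal{R}\end{pmatrix}.
\end{equation}
Expansion along the third and fourth rows and columns gives $\det\Omega=(Q_1Q_2)(-Q_1Q_2/\nu^2)\,\nu^2$, as claimed.

\subsection{Kernel and proof of theorem~\ref{thm:jordan}}\label{sapp:kernel}
We work at a generic point. Let $m$ be a nonzero covector orthogonal to $V$, so that $m^2\neq0$. Both $Q_1$ and $Q_2$ vanish at $\xi=W$. Using the connection equation $Z(W)=\dd B\wedge\dd\phi$, we find
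\begin{equation}\label{eqn:diffs}
Q_1(W+\eta)=\eta\cdot w+O(\eta^2)\,,\qquad Q_2(W+\eta)=\langle\star(\eta\wedge W),\dd B\wedge\dd\phi\rangle+O(\eta^2)\,,
\end{equation}
where $w=(W\cdot\dd\phi)W-W^2\dd\phi\in V$. The linear term of $Q_2$ is a nonzero multiple of $\eta\cdot m$, so $Q_2\not\equiv0$. Also $Q_0\not\equiv0$ and $Q_1\not\equiv0$, because $\xi^2$ has rank four and $\varkappa$, $W$, $\dd\phi$ are nonzero.

The algebraic multiplicity of the eigenvalue zero of $\Omega(n)^{-1}\Omega(\xi)$ is the order at $s=0$ of $\det\Omega(\xi+sn)$. It therefore suffices to find a real $\xi$ at which $\det\Omega$ vanishes to an order greater than $\dim\ker\Omega(\xi)$.

The two-forms $J$ and $Z(\xi)$ are independent at $\xi=W$, and hence nearby. Their orthogonal complement $\mathcal{N}_\xi$ is four-dimensional and depends continuously on $\xi$. By~\eqref{eqn:symbol}, kernel elements correspond one-to-one to those $\lambda\in\mathcal{N}_\xi$ for which $[F,\lambda]$ is orthogonal to $\mathcal{N}_\xi$. Since $\langle\lambda',[F,\lambda]\rangle=\langle F,[\lambda,\lambda']\rangle$, we obtain $\dim\ker\Omega(\xi)\leq4$, with equality if and only if
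\begin{equation}\label{eqn:radical}
\langle F,[\lambda,\lambda']\rangle=0\qquad\text{for all }\lambda,\lambda'\in\mathcal{N}_\xi\,.
\end{equation}

If $w=0$, then $Q_1^2Q_2^2$ vanishes to order at least six at $\xi=W$, and we are done.

If $w\neq0$, the two linear terms in~\eqref{eqn:diffs} are independent, because $w\in V$ and $m\notin V$. Near $W$ the two cones then meet transversally in a smooth surface, whose tangent plane at $W$ lies in $V$. Choose a curve $\xi(s)=W+sz+O(s^2)$ in this surface, with $z\in V$ and $z\wedge W\neq0$. At each of its points $\det\Omega$ vanishes to order at least four.

Suppose that the kernel were four-dimensional for all small $s\neq0$. Dividing~\eqref{eqn:radical} by $s$ and letting $s\to0$ gives $\langle z\wedge W,[\lambda,\lambda']\rangle=0$ on $\mathcal{N}_W$. Now $\mathcal{N}_W$ contains $m\wedge V$, and by~\eqref{eqn:comm}
\begin{equation}
[m\wedge x,m\wedge y]=-m^2\,x\wedge y\,,\qquad x,y\in V\,.
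\end{equation}
Thus $z\wedge W\in V\wedge V$ is orthogonal to all of $V\wedge V$. The product on this space is nondegenerate, so $z\wedge W=0$. This is a contradiction, and the theorem follows.

\section{Construction of analytic solutions}\label{app:ck}
We prove theorem~\ref{thm:ck} in Gaussian normal coordinates, in which $g=-\dd t^2+h_{ij}\dd x^i\dd x^j$ and $K_{ij}=\frac12\dot h_{ij}$.

\subsection{Evolution}
The equations~\eqref{eqn:eight} express $\dot u$ analytically through $u$, $\partial_iu$ and the fields $h,\phi$ with their first derivatives. We insert this into the remaining equations. Since $Q_0(\dd t)\neq0$, the equation $\tilde E_\phi=0$ can be solved for $\ddot\phi$. Since $A\neq0$ and $\lc{R}_{ij}=\frac12\ddot h_{ij}+\ldots$, the equations $\tilde E_{ij}=0$ can then be solved for $\ddot h_{ij}$. This system has Cauchy-Kovalevskaya form, with orders $1,2,2$ in $u,\phi,h$. It has a unique local analytic solution~\cite{John}.

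For this solution $E_{ij}=h_{ij}E_{00}$ and $E_\phi=2BE_{00}/A$. Diffeomorphism invariance of the action, together with~\eqref{eqn:variation} and the eight equations~\eqref{eqn:eight}, implies
\begin{equation}
2\lc{\nabla}^\mu E_{\mu\nu}+E_\phi\,\phi_{,\nu}=0\,.
\end{equation}
This is a linear homogeneous first order system for $E_{0\nu}$, solved for the time derivatives. If the constraints hold initially, they therefore hold everywhere. This proves part (a).

\subsection{Constraints}\label{sapp:constraints}
Choose $h_{ij}=\delta_{ij}$ at the origin. The derivatives $\partial_1^2h_{22}$, $\partial_1\dot h_{22}$, $\partial_1\dot h_{12}$ and $\partial_1\dot h_{13}$ enter $E_{0\nu}$ only through $A\lc{G}_{0\nu}$. At the origin they appear as
\begin{equation}
2\lc{G}_{00}=-\partial_1^2h_{22}+\ldots\,,\quad2\lc{G}_{01}=-\partial_1\dot h_{22}+\ldots\,,\quad2\lc{G}_{02}=\partial_1\dot h_{12}+\ldots\,,\quad2\lc{G}_{03}=\partial_1\dot h_{13}+\ldots\,.
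\end{equation}
Near the origin the constraints are thus a Cauchy-Kovalevskaya system in $x^1$ for $(h_{22},\dot h_{22},\dot h_{12},\dot h_{13})$, with orders $2,1,1,1$. Its data on $x^1=0$ and all other initial data are free.

For part (b), choose a timelike noncharacteristic covector and align $\theta^0$ with it by a constant Lorentz transformation. At the origin take $\partial_\mu h_{ij}=0$ and $\Lambda=1$. The torsion there is $\dd\Lambda^a{}_b\wedge\theta^b$. By the usual bijection between contortion and torsion, it takes the prescribed value for a suitable $\dd\Lambda$. Choose analytic free data with the prescribed values and derivatives, solve the constraints, and apply part (a). The resulting $\dot u$ has the prescribed value, because~\eqref{eqn:eight} determines it uniquely.

For part (c), the data consist of $12+2+8=22$ functions of three variables. The constraints fix four of them, up to functions of two variables. The Gaussian coordinate systems of one solution depend on four functions of three variables, namely the position of $\Sigma$ and three coordinates on it. Fourteen functions remain.

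\section{Proof of theorem~\ref{thm:ill}}\label{app:ill}

\subsection{High-frequency solutions}
Choose $h_{ij}=\delta_{ij}$ at $x_0$, and put $M=\Omega(\dd t)^{-1}\Omega(\dd x^1)$ at this point.

For part (a), rotate the coordinates so that the covector of theorem~\ref{thm:jordan} is a combination of $\dd t$ and $\dd x^1$. Then there are a real $\mu$ and vectors $U_0$ and $U_1\neq0$ with $MU_0=\mu U_0+U_1$ and $MU_1=\mu U_1$.

For part (b), let $Q$ be the form of signature $(2,2)$. Since $Q(\dd t)\neq0$, the form is definite on some plane containing $\dd t$. We rotate this plane into the span of $\dd t$ and $\dd x^1$. By theorem~\ref{thm:det} the real matrix $M$ then has an eigenvector $U_0$ with eigenvalue $\mu$, where $\mathrm{Im}\,\mu>0$.

In both cases we define $\Psi_k$ by linearizing the construction of appendix~\ref{app:ck}. On $\Sigma$ we set $\delta u=U_0e^{ikx^1}$. All other free data, including those on $x^1=0$, are left unperturbed. We solve the constraints and then the evolution equations. Thus $\Psi_k$ satisfies all linearized field equations. Applying the nonlinear construction to the data perturbed by a small multiple of the real or imaginary part of $\delta u$ gives families of exact solutions tangent to $\mathrm{Re}\,\Psi_k$ and $\mathrm{Im}\,\Psi_k$. Any estimate for real perturbations extends to complex ones.

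We use the linear Cauchy-Kovalevskaya theorem in the form provided by the method of majorants~\cite{John}. Let the coefficients be holomorphic and uniformly bounded on a polydisc. Then the solution exists on a smaller polydisc, which is independent of the bounded holomorphic data and sources. It is bounded there by a constant times their supremum, and it depends holomorphically on parameters. In particular, all $\Psi_k$ exist on one neighbourhood of $x_0$.

Now rescale:
\begin{equation}
x^\mu=\epsilon y^\mu\,,\qquad k=\sigma/\epsilon\,,\qquad\delta h=\epsilon H(y)\,,\qquad\delta\phi=\epsilon\Phi(y)\,,\qquad\delta u=U(y)\,.
\end{equation}
After multiplication by $\epsilon$, each coefficient of the linearized constraint and evolution equations has the form $\epsilon^jc(\epsilon y)$, with $c$ analytic and $j\geq0$. We have $j=0$ exactly for the principal terms. Apply the theorem first to the constraints and then to the evolution. It follows that $(H,\Phi,U)$ is holomorphic for complex $|\epsilon|\leq\epsilon_0$ and $|y^\mu|\leq\rho$, with
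\begin{equation}\label{eqn:bound}
|U|\leq e^{C_0\sigma}\qquad\text{for }\sigma\geq1\,.
\end{equation}
The constants $\epsilon_0,\rho,C_0$ do not depend on $\sigma$. At $\epsilon=0$ the equation for $U$ decouples and has constant coefficients, so
\begin{equation}\label{eqn:frozen}
U|_{\epsilon=0}=e^{i\sigma y^1}e^{-i\sigma y^0M}U_0\,.
\end{equation}

\subsection{Failure of the energy estimate}
At $\epsilon=0$ the initial data depend only on $y^1$. The constraints then equate the $y^1$-derivatives of $\partial_1H_{22}$, $\partial_0H_{22}$, $\partial_0H_{12}$ and $\partial_0H_{13}$ to constant linear combinations of the components of $\partial_1U$. Hence $\partial H$ and $U$ are bounded on the real slice $y^0=0$, uniformly in $\sigma$, and $\partial\Phi$ vanishes there.

Suppose that~\eqref{eqn:estimate} holds. Choose $r_0$ so that $D_{r_0}$ lies in $|y^\mu|<\rho$, and put $r=\epsilon r_0$. For fixed $\sigma$ and all sufficiently small $\epsilon>0$ there is then a $\zeta$, vanishing on $\Sigma$, with
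\begin{equation}\label{eqn:contra}
\|\Psi_k+\Psi_\zeta\|_{D_r}\leq C_1\,,
\end{equation}
where $C_1$ is independent of $\sigma$. In particular $\|\Psi_\zeta\|_{D_r}$ stays bounded as $\epsilon\to0$.

The Lie derivatives of the coframe and of the Christoffel symbols give
\begin{equation}
|\partial\zeta|+|\partial^2\zeta|\leq C_2\left(|\Psi_\zeta|+|\zeta|\right)\,.
\end{equation}
Since $\zeta$ vanishes on $\Sigma$, we also have $\|\zeta\|_{D_r}\leq C_3r\|\partial\zeta\|_{D_r}$. So $\zeta$ and its first two derivatives stay bounded in mean square. The component $\delta u$ of $\Psi_\zeta$ involves only $\zeta$ and $\partial\zeta$. By the Poincar\'e inequality on $D_r$, it differs from a constant by $O(\epsilon)$ in mean square.

Letting $\epsilon\to0$ in~\eqref{eqn:contra}, we conclude that the $L^2(D_{r_0})$ distance of~\eqref{eqn:frozen} from the constants is bounded independently of $\sigma$. But \eqref{eqn:frozen} equals $e^{i\sigma(y^1-\mu y^0)}(U_0-i\sigma y^0U_1)$. Its norm grows linearly in $\sigma$, while its mean is $o(\sigma)$ by the Riemann-Lebesgue lemma. This contradiction proves part (a).

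\subsection{Exponential growth}
The source in the linearized constraints is $e^{ikx^1}$ times a polynomial of degree one in $k$ with analytic coefficients. By Duhamel's formula, the constrained data have the form
\begin{equation}
\int_0^{x^1}e^{iks}\left[kG_1(\mathbf{x},s)+G_0(\mathbf{x},s)\right]\dd s\,,
\end{equation}
with analytic $G_0,G_1$ independent of $k$. On a fixed real neighbourhood all initial data therefore have $C^m$ norms $O(k^{m+1})$.

Normalize $|U_0|=1$, and let $\psi_\sigma(\epsilon)=U_0^\dagger\,U(\rho,\mathbf{0})$. This function is holomorphic in $\epsilon$ and bounded by $e^{C_0\sigma}$. By~\eqref{eqn:frozen}, $|\psi_\sigma(0)|=e^{\Gamma\sigma}$ with $\Gamma=\rho\,\mathrm{Im}\,\mu>0$.

Fix $0<\epsilon_1\leq\min(\epsilon_0,t_1/\rho)$. Consider the disc $|\epsilon|<\epsilon_1$, slit along the real interval $I=[\delta\epsilon_1,\epsilon_1]$, where $0<\delta<1$. The harmonic measure of the slit, seen from the origin, is $\omega=\frac2\pi\arcsin\frac{1-\delta}{1+\delta}$. The two-constant theorem~\cite{Ransford} bounds $\log|\psi_\sigma(0)|$ by the boundary suprema, weighted with harmonic measure:
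\begin{equation}
\Gamma\sigma\leq\omega\log\max_I|\psi_\sigma|+(1-\omega)C_0\sigma\,.
\end{equation}
Choose $\delta$ so small that $(1-\omega)C_0\leq\Gamma/2$. For each $\sigma\geq1$ there is then a real $\epsilon\in I$ with $|\psi_\sigma(\epsilon)|\geq e^{\Gamma\sigma/2}$. For $k=\sigma/\epsilon$ and $t=\rho\epsilon\leq t_1$ this gives
\begin{equation}
|\delta u_k(t,\mathbf{0})|\geq\exp\left(\tfrac12\Gamma\,\delta\,\epsilon_1k\right)\,.
\end{equation}
Letting $\sigma\to\infty$ proves~\eqref{eqn:growth}.

Finally, let $\Psi'=\Psi_k+\Psi_\zeta$ with $\zeta|_\Sigma=0$. Its metric components satisfy $\delta g'_{00}=-2\partial_t\zeta^0$ and $\delta g'_{0i}=h_{ij}\partial_t\zeta^j-\partial_i\zeta^0$. Integration in $t$ bounds the $C^1$ norm of $\zeta$ by a constant times the $C^2$ norm of $\delta g'$. Hence $|\delta u_k|$ is bounded by a constant times the $C^2$ norm of $\Psi'$, which must therefore grow exponentially as well. This completes the proof of part (b).

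\end{document}
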